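# On the block maxima method in arbitrary dimension: the exact loss of information

Claude

*Autonomous unpublished manuscript*

**Abstract.** When random vectors or random fields are reduced to componentwise block maxima (BM), the individual extreme events, on which the peaks-over-threshold (POT) method works, are no longer visible. We determine how much is lost. Fix a threshold that is exceeded at most $\lambda$ times per block on average. We show that the frequency of every failure set above the threshold can be estimated efficiently from $k$ block maxima, at rate $\sqrt k$. No further assumption on the distribution is needed, and the result is uniform in the dimension, which may be infinite. For long blocks the exact asymptotic minimax variance is $(e^{4\lambda}-1)/(4k)$. It is $\lambda/k$ for POT, and $(e^\lambda-1)/k$ for BM in dimension one. For testing, BM may need the square of the number of blocks that POT needs, but never more in order of magnitude.

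The observations are i.i.d. For $\lambda<\log 2$ and long blocks, an efficient estimator is an explicit linear combination of probability weighted moments.

## 1. Introduction

The extremes of a random vector or field, say daily rainfall at many stations, can be studied in two ways. The *block maxima* (BM) method keeps the largest value of each year at each station. The *peaks-over-threshold* (POT) method keeps every day on which some station exceeds a high threshold.

In dimension one, taking maxima merely drops some large observations. In higher dimension the maxima at different stations may come from different days, and the data do not say which. A vector of maxima is an overlay of several events. Yet the practical questions concern single events:

- How often do all components of a system fail on the same day?
- How often does the total excess over a region pass a given level?
- How often does one storm flood more than a given area?

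With POT data such frequencies are estimated by counting. We ask how well they can be estimated when only the maxima are available.

Ferreira and de Haan (2015) compared the two methods theoretically in dimension one, for probability weighted moment (PWM) estimators, and found BM to be competitive. Dombry and Ferreira (2019) treated maximum likelihood. Belzile and Davison (2026) compute the loss of Fisher information in the exact univariate extreme value model.

In higher dimension, Bücher and Segers (2014) estimate the copula of the maxima, and Bücher, Volgushev and Zou (2019) compare the second-order conditions of the two methods. These results concern distribution functions, that is, orthants. Other failure sets have been treated with the original observations [Drees and de Haan (2015)], or with parametric models, sometimes aided by the dates of the maxima [Stephenson and Tawn (2005); Huser, Davison and Genton (2016)]. In their survey, Bücher and Zhou (2021) leave the comparison for vectors and processes open.

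We give a comparison that covers all estimators, all failure sets above the threshold, all distributions and all dimensions. One estimator based on maxima is efficient for every set and every distribution, and it adds no asymptotic bias to that of POT. Its variance stays bounded as the dimension grows. The exact bound has a simple reading: *in the worst case, arbitrary dimension costs as much as making the blocks four times as long in dimension one.* We also show where BM is inferior by more than a constant. For detecting rare joint exceedances it can need quadratically more data, and no testing problem is worse.

The method is to take a root of the law of the maximum in an algebra of measures. For sums this is known as decompounding. Buchmann and Grübel (2003) introduced both a logarithmic series and a recursive inversion on the half-line, and Gugushvili, Mariucci and van der Meulen (2020) prove a stability inequality on the integers. Davydov, Molchanov and Zuyev (2008) treat sums and maxima in a common framework. With two binary coordinates, our problem is that of group testing for two traits [Hughes-Oliver and Rosenberger (2000); Haber and Malinovsky (2020)]. Estimating a smooth functional by $U$-statistics is also an established idea; see Zhou, Li and Zhang (2021) and Chang and Kuchibhotla (2026). The main new step is an inversion along the lexicographic order, whose bounds do not depend on the dimension or on the distribution.

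Section 2 defines the estimators and gives their asymptotic expansion. Section 3 contains the lower bounds and the comparison with POT. All proofs are in Section 4, and the Appendix concerns computation.

## 2. The estimators and their properties

Let $X_1,X_2,\dots$ be i.i.d. random elements of $\mathbb R^T$, where $T=\{1,\dots,d\}$ or $T=\mathbb N$. A continuous process on a compact metric space is covered by restricting it to a countable dense set. Fix a threshold $u\in\mathbb R^T$ and put, coordinatewise,

$$Y_j=(X_j-u)_+,\qquad Z_i=\max_{(i-1)m<j\le im}Y_j,\qquad i=1,\dots,k .$$

These take values in $S=[0,\infty)^T$, with its product $\sigma$-field. The POT method observes $Y_1,\dots,Y_{km}$. The BM method observes only $Z_1,\dots,Z_k$, the excesses of the block maxima. The unknown is the measure

$$\nu(A)=m\Pr(Y_1\in A),\qquad A\subset S\setminus\{0\},$$

the expected number of events per block that fall in the failure set $A$. We estimate $\nu(f)=\int f\,d\nu$ for $f\in\mathcal F$, the class of measurable $f:S\to[0,1]$ with $f(0)=0$. Sets are identified with their indicators.

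We also allow $m=\infty$. The events of a block then form a Poisson process with intensity $\nu$, and $Z_i$ is their maximum. This case covers exactly max-stable data.

**Condition 2.1.** A number $\lambda>0$ and an integer $m_0\ge2$ with $m_0>2\lambda$ are given. The block size satisfies $m_0\le m\le\infty$, and $\nu(S)\le\lambda$.

Write $\mathcal N$ for the set of all such $\nu$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\lambda$ and $m_0$.

Let $\mathcal M$ be the space of finite complex measures on $S$, with the total variation norm $\|\mu\|=|\mu|(S)$ and the product

$$(\mu\mu')(f)=\iint f(x\vee y)\,\mu(dx)\,\mu'(dy).$$

This is a commutative Banach algebra, with unit $\delta=\delta_0$. Define

$$e_m(z)=(1+z/m)^m,\qquad g_m(v)=m(v^{1/m}-1),$$

with $e_\infty=\exp$, $g_\infty=\log$ and $z/\infty=0$. Put $\nu^\circ=\nu-\nu(S)\delta$ and

$$Q=\delta+\nu^\circ/m,\qquad P=e_m(\nu^\circ),\qquad R=QP^{-1}.$$

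Then $P$ is the law of $Z_i$. For finite $m$, $Q$ is the law of $Y_j$.

The Taylor coefficients of $e_m$ and $1/e_m$ are dominated by those of $(1-z/m_0)^{-m_0}$. Since $\|\nu^\circ\|\le2\lambda$, the inverse $P^{-1}$ exists and has norm at most

$$K=(1-2\lambda/m_0)^{-m_0}.$$

The influence function and the variance that will appear are

$$\varphi(x)=\int f(x\vee y)\,R(dy)-Q(f),\qquad \sigma^2(\nu,f)=P(\varphi^2). \tag{2.1}$$

Note that $|\varphi|\le C$, and that $P(\varphi)=0$ because $PR=Q$. Throughout, $q=\lceil\log^2k\rceil$.

**The PWM estimator.** Let $B_0=0$ and

$$B_b=\binom kb^{-1}\sum_{|I|=b}f\Big(\max_{i\in I}Z_i\Big),\qquad b=1,\dots,q .$$

For $d=1$ and $f(x)=x$ this would be $b\beta_{b-1}$, where $\beta_r$ is the usual PWM statistic. In general $B_b$ estimates the mean of $f$ for blocks of size $bm$. We extrapolate backwards to blocks of size one. Let $\pi$ be the polynomial of degree at most $q$ with $\pi(b)=B_b$ for $b=0,\dots,q$, and set $\tilde\nu(f)=m\,\pi(1/m)$. For $m=\infty$ this reads

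$$\tilde\nu(f)=\pi'(0)=\sum_{b=1}^q\frac{(-1)^{b-1}}{b}\binom qb B_b .$$

**The general estimator.** For large $\lambda$ we invert $P=e_m(\nu^\circ)$ in layers. Let $\prec$ be the lexicographic order on $S$. It is a total order, and $x\le y$ coordinatewise implies $x\preceq y$.

1. Put $J_0=\lceil24K^2\rceil$. Sort $Z_1,\dots,Z_q$ by $\prec$, and let $a_i$ be the $\lceil iq/J_0\rceil$th smallest, $1\le i\le J_0$. List the distinct nonempty sets among $\{0\}$, $\{x\prec a_i\}$, $\{x\preceq a_i\}$ and $S$ as
$$\{0\}=D_0\subset D_1\subset\dots\subset D_J=S,\qquad J\le2J_0+1 .$$
The sets $D_0$ and $D_j\setminus D_{j-1}$ are called *layers*.

2. For $\mu\in\mathcal M$ put $w_{-1}=0$ and
$$w_j=w_{j-1}+\Big(\delta+\frac{w_{j-1}}m\Big)\,g_m\Big(\frac{\mu|_{D_j}}{e_m(w_{j-1})}\Big),\qquad j=0,\dots,J. \tag{2.2}$$
In step $j$ every product is restricted to $D_j$. The function $1/e_m$ is given by its Taylor series at $0$, and $g_m$ by its Taylor series at $K$. Write $\Phi(\mu)=w_J$. Let $\Phi_q(\mu)$ be the result when both series are cut after degree $q$. It is a polynomial in $\mu$ of degree at most $L=(3q^2)^{J+1}$.

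3. Let $\hat\nu(f)$ be the $U$-statistic based on $Z_{q+1},\dots,Z_k$ that is unbiased for $\Phi_q(P)(f)$, truncated to $[-k,k]$. For the finitely many $k$ with $L>k-q$, put $\hat\nu(f)=0$.

### 2.1. Asymptotic normality

The following expansion underlies all our upper bounds.

**Theorem 2.1.** *Under Condition 2.1, for every $T$, every $f\in\mathcal F$ and every $k\ge2$,*

$$E\Big|\hat\nu(f)-\nu(f)-\frac1k\sum_{i=1}^k\varphi(Z_i)\Big|^2\le C\,\frac{\log^2k}{k^2}.$$

**Theorem 2.2.** *If in addition $(1-\lambda/m_0)^{m_0}>1/2$, the same bound holds for the PWM estimator $\tilde\nu(f)$, without the factor $\log^2k$.*

**Remark 2.1.** The additional condition says that more than half of the blocks contain no exceedance. For large $m_0$ it amounts to $\lambda<\log2$. This is the range in which we regard the method as practical. The estimator $\hat\nu$ serves to identify the limits for all $\lambda$, and we make no attempt to keep its constants small.

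In the usual asymptotic framework, $X_j$ is normalized by functions depending on $m$, and $\nu=\nu_m$ approaches an exponent measure as $m\to\infty$. A second-order condition then controls the bias, as in hypothesis (2.3) below.

**Corollary 2.1.** *Let $m=m_k\to\infty$ through finite values, and let Condition 2.1 hold. Suppose that*

$$\sqrt k\,\big(\nu_m(A)-\theta\big)\to b\in\mathbb R\quad\text{for some }\theta>0. \tag{2.3}$$

*Then $\sigma_k^2=\sigma^2(\nu_m,A)$ is bounded, $\liminf\sigma_k^2\ge\theta$, and*

$$\frac{\sqrt k\,(\hat\nu(A)-\theta)-b}{\sigma_k}\to^d N(0,1).$$

The POT estimator $k^{-1}\#\{j:Y_j\in A\}$ has the limit $N(b,\theta)$. So the two methods have the same asymptotic bias and allow the same range of $k$.

**Remark 2.2.** The bounds are uniform over thresholds and sets. They therefore hold conditionally when $u$ and $A$ are chosen from other blocks, for instance through estimated margins, provided that Condition 2.1 holds for the chosen threshold.

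### 2.2. Departures from the model

**Theorem 2.3.** *Assume Condition 2.1. If $Z_1,\dots,Z_k$ are i.i.d. with any law $\tilde P$ such that $\|\tilde P-P\|\le c$, then*

$$\big(E|\hat\nu(f)-\nu(f)|^2\big)^{1/2}\le C\big(k^{-1/2}+\|\tilde P-P\|\big).$$

**Remark 2.3.** This covers seasonality. Let the days of a block be independent, with different laws and with exceedance probabilities $p_j$. Put $\nu(A)=\sum_j\Pr(Y_j\in A)$. Le Cam's Poisson approximation gives $\|\tilde P-\exp\nu^\circ\|\le2\sum_jp_j^2$. The estimator for $m=\infty$ then has error $O(k^{-1/2}+\sum_jp_j^2)$.

## 3. Theoretical comparison between the two methods

Both methods are given the same observations and the same threshold.

### Estimation

For $\mathcal V\subset\mathcal N$ define the normalized minimax risk

$$r_k(f,\mathcal V)=\inf_{\hat\theta}\ \sup_{\nu\in\mathcal V}\ k\,E\big(\hat\theta-\nu(f)\big)^2,$$

where $\hat\theta$ runs over all estimators based on $Z_1,\dots,Z_k$. The first result says that $\hat\nu$ is efficient.

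**Theorem 3.1.** *Assume Condition 2.1 and fix $\varepsilon>0$. As $k\to\infty$, uniformly in $T$, $m$, $f\in\mathcal F$ and $\nu_0\in\mathcal N$,*

$$r_k\big(f,\{\nu\in\mathcal N:\|\nu-\nu_0\|\le\varepsilon\}\big)\ge\sigma^2(\nu_0,f)-o(1),$$

*and*

$$r_k(f,\mathcal N)=\sup_{\nu\in\mathcal N}\sigma^2(\nu,f)+o(1).$$

The worst case over sets and dimensions can be computed exactly. Put

$$v_m(\lambda)=\frac14\Big\{\Big(1-\frac{2\lambda}m\Big)^{2-2m}-\Big(1-\frac{2\lambda}m\Big)^2\Big\},\qquad v_\infty(\lambda)=\frac{e^{4\lambda}-1}4 .$$

**Theorem 3.2.**

1. *Under Condition 2.1, $\sigma^2(\nu,f)\le v_m(\lambda)$ for all $T$, $\nu$ and $f$. Equality holds for some set and some $\nu$ when $T=\mathbb N$, and it is approached for finite $T$ as $d\to\infty$. Consequently, uniformly in $m\ge m_0$,*
$$\sup_{T,\,f}\ r_k(f,\mathcal N)=v_m(\lambda)+o(1).$$

2. *Let $2\le m<\infty$, $\lambda>m/2$ and $T=\mathbb N$. There is a set $A$ such that the minimax mean square error for $\nu(A)$, over all laws with $\nu(S)\le\lambda$, stays bounded away from zero as $k\to\infty$.*

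Thus the restriction $2\lambda<m$ cannot be relaxed, and some threshold is necessary.

For POT the problem is binomial, and the corresponding limit is $\lambda(1-\lambda/m)$. For BM with $d=1$ and $m=\infty$ it is $e^\lambda-1$; see the Appendix. For long blocks the three minimax variances are therefore

$$\underbrace{\frac\lambda k}_{\text{POT}}\ <\ \underbrace{\frac{e^\lambda-1}k}_{\text{BM, dimension one}}\ <\ \underbrace{\frac{e^{4\lambda}-1}{4k}}_{\text{BM, arbitrary dimension}} .$$

The last expression is also the univariate minimax variance for $\nu(f)$ when the same data are cut into $k/4$ blocks of four times the length. The table gives the ratio of the minimax variance of POT to that of BM.

| $\lambda$ | 0.1 | 0.25 | 0.5 | 1 |
|---|---|---|---|---|
| dimension one | 0.95 | 0.88 | 0.77 | 0.58 |
| arbitrary dimension | 0.81 | 0.58 | 0.31 | 0.07 |

### Testing

The preceding results concern absolute errors. For very rare sets the picture is different.

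For $\nu,\nu'\in\mathcal N$, let $h_{\rm BM}$ be the Hellinger distance between the two laws of a block maximum. Let $h_{\rm POT}$ be the Hellinger distance between the two laws of the POT data of one block. The number of blocks needed to test $\nu$ against $\nu'$ is of order $h^{-2}$.

**Theorem 3.3.** *Under Condition 2.1, for every $T$ and all $\nu,\nu'\in\mathcal N$, with corresponding laws $P,P'$,*

$$\|\nu-\nu'\|\le C\|P-P'\|\qquad\text{and}\qquad c\,h_{\rm POT}^2\le h_{\rm BM}\le h_{\rm POT}.$$

*The exponent $2$ cannot be lowered, even for $d=2$.*

In the extremal example, two components exceed their thresholds together $\varepsilon$ times per block, and $\varepsilon$ is small. This is the situation of asymptotic independence. POT detects these events with about $1/\varepsilon$ blocks. BM needs about $1/\varepsilon^2$, because separate exceedances in the same block imitate a joint one.

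*In conclusion*, in every dimension the maxima determine the law of single events at the POT rate in absolute error, at a bounded and known cost in variance. Their weakness lies in resolving very rare joint events.

## 4. Proofs

We use the holomorphic functional calculus in commutative Banach algebras, and the identity

$$e_m\big(w+(\delta+w/m)b\big)=e_m(w)\,e_m(b). \tag{4.1}$$

Three lemmas come first. The first shows that a $U$-statistic of growing degree is almost linear if its mean is bounded on a complex neighbourhood of the true law.

**Lemma 4.1.** *Let $P$ be a probability measure on $S$. Let $\Psi(\mu)=\int h\,d\mu^{\otimes L}$, with $h$ bounded, measurable and symmetric. Suppose that $|\Psi(\mu)|\le B$ for all $\mu\in\mathcal M$ with $\mu(S)=1$ and $\|\mu-P\|<r$. Put $a=9e^2/r^2$, and suppose that $L\le\min(k,k/(2a))$. Then the $U$-statistic $U$ with kernel $h$, based on $k$ i.i.d. observations from $P$, satisfies*

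$$E\Big|U-\Psi(P)-\frac1k\sum_{i=1}^k\Psi'(P)(\delta_{Z_i}-P)\Big|^2\le\frac{22a^2B^2}{k^2}.$$

*Moreover, $|\Psi'(P)(\delta_x-P)|\le B\sqrt a$ for all $x$.*

*Proof.* Put

$$h_j(x_1,\dots,x_j)=\int h\;d(\delta_{x_1}-P)\otimes\dots\otimes d(\delta_{x_j}-P)\otimes dP^{\otimes(L-j)}.$$

Hoeffding's decomposition states that $U-\Psi(P)=\sum_{j=1}^L\binom LjU_j$, where $U_j$ is the $U$-statistic with kernel $h_j$. The $U_j$ are orthogonal, and $EU_j^2=\binom kj^{-1}Eh_j^2$. The term $j=1$ is the linear term of the lemma.

The coefficient of $z_1\cdots z_j$ in $\Psi\big(P+\sum_iz_i(\delta_{x_i}-P)\big)$ is $j!\binom Ljh_j$. Cauchy's inequality on the polydisc $|z_i|\le r/(3j)$ gives

$$\binom Lj|h_j|\le\frac{B(3j/r)^j}{j!}\le Ba^{j/2}.$$

Since $\binom kj\ge(k/j)^j$ and $aj/k\le1/2$, the terms with $j\ge2$ contribute at most

$$B^2\sum_{j=2}^L\Big(\frac{aj}k\Big)^j\le\frac{a^2B^2}{k^2}\sum_{j\ge2}j^22^{2-j}=\frac{22a^2B^2}{k^2}.\qquad\square$$

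Consider an expression built from $\mu$ and $\delta$ by linear combinations, products and restrictions, of degree at most $L$ in $\mu$. On $\{\mu(S)=1\}$ its value at $f$ has the form required in the lemma: multiply the terms of lower degree by powers of $\mu(S)$, and symmetrize.

**Lemma 4.2.** *Let $Z_1,\dots,Z_q$ be i.i.d. with any law $\tilde P$, and let $q\ge J_0$. With probability at least $1-2e^{-2q/J_0^2}$, every layer with more than one point has $\tilde P$-measure at most $1/(6K^2)$.*

*Proof.* Take independent uniform variables $V_i$, and put $W_i=\tilde P\{x\prec Z_i\}+V_i\tilde P\{Z_i\}$. Order the pairs $(Z_i,V_i)$ by $\prec$, breaking ties by the second component. Then $EW_1^l$ is the probability that the first of $l+1$ independent pairs is the largest, which is $1/(l+1)$. So the $W_i$ are i.i.d. uniform.

The $W_i$ are ordered as the pairs are, and $\tilde P\{Z_i\prec x\prec Z_l\}\le W_l-W_i$ when $Z_i\prec Z_l$. By the Dvoretzky–Kiefer–Wolfowitz inequality, with Massart's (1990) constant, their order statistics satisfy $\max_l|W_{(l)}-l/q|\le1/J_0$ with the stated probability.

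A layer with more than one point lies strictly between two consecutive points of $0,a_1,\dots,a_{J_0}$, or above the last one. Its measure is therefore at most $3/J_0+1/q\le4/J_0\le1/(6K^2)$. $\square$

The next lemma is the main step.

**Lemma 4.3.** *Assume Condition 2.1. Fix sets $D_0,\dots,D_J$ as in Section 2. Suppose that each layer is a single point or has $P$-measure at most $1/(3K^2)$. There are $r>0$, $\rho<1$ and $q_0$, depending only on $\lambda$ and $m_0$, with the following properties.*

1. *On the ball $\|\mu-P\|<r$, the map $\Phi$ is holomorphic, bounded by $C$ and $C$-Lipschitz.*
2. *On this ball, $\|\Phi_q-\Phi\|\le C\rho^q$ for $q\ge q_0$.*
3. *$\Phi(P)=\nu^\circ$, and $\Phi'(P)\eta=R\eta$ for all $\eta\in\mathcal M$.*

*Proof.* If $x\vee y\in D_j$, then $x,y\in D_j$. Hence the measures on $D_j$, with the product restricted to $D_j$, form a commutative Banach algebra $\mathcal M_j$ with unit $\delta$. Restriction from $\mathcal M$ to $\mathcal M_j$ is a homomorphism of norm one.

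Put $w_j^*=\nu^\circ|_{D_j}$ and $w_{-1}^*=0$, so that $\|w_j^*\|\le2\lambda$. In $\mathcal M_j$ we have $P|_{D_j}=e_m(w_j^*)$. Define, in $\mathcal M_j$,

$$b_j=(\delta+w_{j-1}^*/m)^{-1}(w_j^*-w_{j-1}^*),\qquad V_j=P|_{D_j}\big/e_m(w_{j-1}^*).$$

By (4.1), $V_j=e_m(b_j)$. With $\beta=1-1/(2K^2)$, we claim that

$$\|(\delta-V_j/K)^i\|\le3\beta^i\quad(i\ge0),\qquad g_m(V_j)=b_j. \tag{4.2}$$

*Layers of small measure.* Let $j\ge1$, and let the layer have $P$-measure at most $1/(3K^2)$. Considering blocks with exactly one exceedance shows that $P\ge\nu/K$. So the layer has $\nu$-measure at most $1/(3K)$. Also $\|(\delta+w_{j-1}^*/m)^{-1}\|\le K$. Hence $\|b_j\|\le1/3$, and

$$\|V_j-\delta\|\le e^{1/3}-1<\tfrac12,\qquad\|\delta-V_j/K\|\le1-\frac1{2K}\le\beta .$$

On $|z|\le1/3$ we have $|1-e_m(z)/K|\le\beta$ and $g_m(e_m(z))=z$. The functional calculus gives $g_m(V_j)=b_j$.

*Layers of one point.* Let the layer be $\{a\}$; this includes the case $j=0$. Then $a$ is the lexicographically largest element of $D_j$. So $x\vee a\in D_j$ if and only if $x\le a$. Writing $\mu[a]=\mu\{x:x\le a\}$, we get

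$$\mu\,\delta_a=\mu[a]\,\delta_a\quad\text{in }\mathcal M_j .$$

It follows that $b_j=b\,\delta_a$, where

$$b=\frac{w_j^*[a]-w_{j-1}^*[a]}{1+w_{j-1}^*[a]/m}.$$

Both $w_j^*[a]$ and $w_{j-1}^*[a]$ lie in $[-\lambda,0]$, and $e_m$ maps this interval into $[1/K,1]$. Therefore $1+b/m>0$, and

$$v:=e_m(b)=\frac{e_m(w_j^*[a])}{e_m(w_{j-1}^*[a])}\in[1/K,K],\qquad g_m(v)=b .$$

As $\delta_a$ is idempotent, $V_j=(\delta-\delta_a)+v\delta_a$ and

$$(\delta-V_j/K)^i=(1-1/K)^i(\delta-\delta_a)+(1-v/K)^i\delta_a .$$

The norm is at most $3\beta^i$, and $g_m(V_j)=g_m(1)(\delta-\delta_a)+g_m(v)\delta_a=b_j$. This proves (4.2).

By (4.2), step $j$ of (2.2) maps $(w_{j-1}^*,P)$ to $w_j^*$. Hence $\Phi(P)=\nu^\circ$.

*Perturbation.* The coefficients of $g_m(v)$ in powers of $1-v/K$ are at most $K$ in absolute value, for every $m$. If $\|V-V_j\|\le(1-\beta)/2$, the binomial formula and (4.2) give

$$\|(\delta-V/K)^i\|\le3\Big(\frac{1+\beta}2\Big)^i .$$

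The series for $1/e_m(w)$ converges geometrically on $\|w\|\le\lambda+m_0/2$, uniformly in $m$. This radius exceeds $2\lambda$.

There is therefore $r_0>0$, depending only on $\lambda$ and $m_0$, such that the following holds when $\|w-w_{j-1}^*\|<r_0$ and $\|\mu-P\|<r_0$. Step $j$ of (2.2) is holomorphic and $C$-Lipschitz in $(w,\mu)$, and for large $q$ its truncated version differs from it by at most $C\rho^q$.

There are at most $2J_0+2$ steps. Choose $r$ small and $q_0$ large. By induction on $j$, both recursions stay within $r_0$ of $w_j^*$, and they differ by at most $C\rho^q$. This proves statements 1 and 2.

Finally, apply (4.1) and $e_m(g_m(V))=V$ to the last step, in which $\mathcal M_J=\mathcal M$. This gives $e_m(\Phi(\mu))=\mu$ on the whole ball. Differentiating at $P$, and using $e_m'(\nu^\circ)=PQ^{-1}$, we obtain $\Phi'(P)\eta=R\eta$. $\square$

**Proof of Theorem 2.1.** By enlarging $C$ we may assume that $k$ is large. The quantity $\nu(f)+k^{-1}\sum_i\varphi(Z_i)$ is then in $[-k,k]$, so truncation can only reduce the error. The exceptional event of Lemma 4.2 contributes at most $8k^2e^{-2q/J_0^2}=O(k^{-2})$.

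Outside that event, condition on $Z_1,\dots,Z_q$. Lemma 4.3 applies, and $L$ is at most a fixed power of $\log k$. So Lemma 4.1 applies to $\Psi(\mu)=\Phi_q(\mu)(f)$ and the remaining $k-q$ observations.

We have $|\Psi(P)-\nu(f)|\le C\rho^q$. By Cauchy's inequality, $\Psi'(P)(\delta_x-P)$ differs by at most $C\rho^q$ from

$$\big(R(\delta_x-P)\big)(f)=\varphi(x).$$

Here $\rho^q=O(k^{-1})$. It remains to replace the average of $\varphi(Z_i)$ over $i>q$ by the average over all $i$. The difference has mean square $\sigma^2(\nu,f)\,q/(k(k-q))$, which is $O(k^{-2}\log^2k)$. $\square$

**Proof of Theorem 2.2.** Now $\|P-\delta\|=2(1-P\{0\})\le1-c$. Use instead

$$\Phi(\mu)=\sum_{j\ge1}c_j(\mu-\delta)^j,\qquad c_j=m\binom{1/m}j,$$

where $c_j=(-1)^{j-1}/j$ for $m=\infty$. Since $|c_j|\le1/j$, the series converges geometrically on a ball of fixed radius around $P$. It satisfies $e_m(\Phi(\mu))=\mu$.

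The map $s\mapsto\Phi(e_m(s\nu^\circ))$ is analytic on $[0,1]$, and equals $s\nu^\circ$ for small $s$. Hence $\Phi(P)=\nu^\circ$. All conclusions of Lemma 4.3 follow, with $\Phi_q$ the $q$th partial sum.

The $U$-statistic for $\Phi_q(P)(f)$ is

$$\sum_{j=1}^qc_j\sum_{b=0}^j(-1)^{j-b}\binom jbB_b . \tag{4.3}$$

This is $\tilde\nu(f)$, by Newton's interpolation formula. Apply Lemma 4.1, with all $k$ observations, as in the previous proof. $\square$

**Proof of Corollary 2.1.** Since $Q^{m-1}R=\delta$, we have $E(\varphi(Z_1)\mid Y_j)=f(Y_j)-Q(f)$ for $j\le m$. Projecting $\varphi(Z_1)$ onto sums of functions of the single $Y_j$ gives

$$\sigma_k^2\ge m\operatorname{Var}f(Y_1)=\nu_m(A)\big(1-\nu_m(A)/m\big)\to\theta .$$

As $|\varphi|\le C$, Theorem 2.1 and Lindeberg's theorem finish the proof. $\square$

**Proof of Theorem 2.3.** Take $c\le\min(r/2,1/(6K^2))$. Outside the exceptional event of Lemma 4.2, the layers satisfy the hypothesis of Lemma 4.3 for $P$. Apply Lemma 4.1 at $\tilde P$, with radius $r/2$. The $U$-statistic is then within $Ck^{-1/2}$ of $\Phi_q(\tilde P)(f)$ in $L^2$. By Lemma 4.3,

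$$|\Phi_q(\tilde P)(f)-\nu(f)|\le C\rho^q+C\|\tilde P-P\|.$$

Truncation and the exceptional event are handled as before. $\square$

**Proof of Theorem 3.1.** The second assertion follows from the first and Theorem 2.1.

For the first, we want to perturb $P$ in the direction $\varphi$. This may lead out of the model, because the corresponding $\nu$ need not be positive. We therefore first move to a nearby measure that dominates its own powers. The device is borrowed from the theory of subexponential laws; compare Chover, Ney and Wainger (1973).

The power series show that $P$, $Q$ and $R$ are $C$-Lipschitz functions of $\nu$. Hence so is $\sigma^2(\nu,f)$. Fix a small $s>0$. Constants $C_s$ may depend on $s$, $\lambda$ and $m_0$. If $\nu_0(S)<s$, then $\sigma^2(\nu_0,f)\le Cs$. So assume $\nu_0(S)\ge s$, and put $G_0=\nu_0/\nu_0(S)$. Define

$$G=(1-s)G_0+\frac{6s}{\pi^2}\sum_{j\ge1}j^{-2}G_0^{\,j}=\sum_{j\ge1}\omega_jG_0^{\,j},\qquad\nu_1=(1-s)\,\nu_0(S)\,G .$$

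Then $\nu_1\in\mathcal N$ and $\|\nu_1-\nu_0\|\le3s\lambda$.

The weights satisfy $6s/(\pi j)^2\le\omega_j\le j^{-2}$. If $i$ independent integers with law $\omega$ add up to $j$, one of them is at least $j/i$. Hence the $i$-fold convolution of $\omega$ satisfies

$$\omega^{*i}_j\le i\max_{l\ge j/i}\omega_l\le i^3j^{-2},$$

and so

$$G^i\le C_s\,i^3\,G,\qquad i\ge1. \tag{4.4}$$

Put $\|\mu\|_*=\inf\{b:|\mu|\le b(\delta+G)\}$. By (4.4),

$$\|\mu\mu'\|_*\le C_s\|\mu\|_*\|\mu'\|_*,\qquad\|(\nu_1^\circ)^i\|_*\le C_s\,i^3(2\lambda)^i .$$

From now on $P$, $Q$, $R$, $\varphi$ and $\sigma^2$ refer to $\nu_1$. Since $2\lambda<m_0$, the power series show that $\|P\|_*$, $\|P^{-1}\|_*$ and $\|Q\|_*$ are at most $C_s$.

Let $\Pi(dx)=\varphi(x)P(dx)$, so that $\|\Pi\|_*\le C_s$ and $\Pi(S)=0$. For small real $t$ define

$$w(t)=\nu_1^\circ+Q\sum_{j\ge1}c_j\,t^j(P^{-1}\Pi)^j,$$

with $c_j$ as in the proof of Theorem 2.2. This real measure has total mass zero, and $\|w(t)-\nu_1^\circ\|_*\le C_s|t|$. Thus, for $|t|\le1/C_s$ with $C_s$ large enough, its restriction $\nu_{(t)}$ to $S\setminus\{0\}$ is nonnegative, belongs to $\mathcal N$ and lies within $s$ of $\nu_1$. Also $w(t)=\nu_{(t)}^\circ$.

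By (4.1), the law of the block maximum under $\nu_{(t)}$ is $P+t\Pi$. The Fisher information of this family is at most $\sigma^2+C_s|t|$. The parameter $\theta(t)=\nu_{(t)}(f)$ satisfies

$$|\theta'(t)-\sigma^2|\le C_s|t|,\qquad\text{because}\quad(R\Pi)(f)=P\big((\varphi+Q(f))\varphi\big)=\sigma^2 .$$

Apply the van Trees inequality [Gill and Levit (1995)] with the prior density $\tau^{-1}\cos^2(\pi t/2\tau)$ on $[-\tau,\tau]$, whose information is $\pi^2/\tau^2$. For every estimator,

$$\sup_{|t|\le\tau}k\,E_t\big(\hat\theta-\theta(t)\big)^2\ge\frac{(\sigma^2-C_s\tau)_+^2}{\sigma^2+C_s\tau+\pi^2/(k\tau^2)} .$$

With $\tau=k^{-1/3}$ the right side is at least $\sigma^2-C_sk^{-1/3}$. Finally $\sigma^2\ge\sigma^2(\nu_0,f)-Cs$, and the whole path lies within $\varepsilon$ of $\nu_0$ when $s$ is small. Let $k\to\infty$ and then $s\to0$. $\square$

**Proof of Theorem 3.2.** *Part 1.* Put $p=\lambda/m$ and $\kappa=(1-2p)^{1-m}$. For $m=\infty$ put $p=0$ and $\kappa=e^{2\lambda}$. Then $R(S)=1$ and $\|R\|\le\kappa$. So the function $\psi(x)=\int f(x\vee y)R(dy)$ satisfies

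$$|\psi(x)-\tfrac12|=\Big|\int\big(f(x\vee y)-\tfrac12\big)R(dy)\Big|\le\frac\kappa2 .$$

Its mean under $P$ is $Q(f)\in[0,p]$. Hence

$$\sigma^2(\nu,f)=P\big((\psi-\tfrac12)^2\big)-\big(\tfrac12-Q(f)\big)^2\le\frac{\kappa^2}4-\big(\tfrac12-p\big)^2=v_m(\lambda).$$

For equality, take $T=\mathbb N$, and let $G$ now be the law of a sequence of fair coin tosses with values $0$ and $1$. Under $G^j$ the limiting fraction of zeros is $2^{-j}$. So there is a measurable $N:S\to\{0,1,\dots\}$ with $G^j(N=j)=1$ for all $j\ge0$.

Take $\nu=\lambda G$ and $A=\{N\text{ odd}\}$. Then $R=\sum_jr_jG^j$, with $\sum_j|r_j|<\infty$, $\sum_jr_j=1$ and $\sum_j(-1)^jr_j=\kappa$. For $P$-almost every $x$,

$$\psi(x)=\sum_jr_j\,\frac{1-(-1)^{N(x)+j}}2=\frac{1-\kappa(-1)^{N(x)}}2 .$$

Also $Q(A)=p$. Both bounds above are therefore equalities.

For finite $d$, use $d$ tosses, and let $\nu$ be the restriction of $\lambda G$ to $S\setminus\{0\}$. Let $N$ be the integer nearest to $-\log_2$ of the fraction of zeros, with $N=0$ if there are no zeros. Then $G^j(N=j)\to1$ for each $j$ as $d\to\infty$. Expand $P(\psi^2)$ using the absolutely convergent series for $P$ and $R$ in powers of $G$. Dominated convergence gives $\sigma^2(\nu,A)\to v_m(\lambda)$. The last assertion of Part 1 follows from Theorem 3.1.

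*Part 2.* Keep $T=\mathbb N$, $G$ and $N$. The map $\alpha\mapsto\sum_j\alpha(j)G^j$ embeds the convolution algebra $\ell^1(\{0,1,\dots\})$ isometrically in $\mathcal M$, so we may work with sequences.

Choose $\varepsilon\in(0,1)$ with $(1+\varepsilon)/2\le\lambda/m$. Let $U$ be the uniform law on $\{1,\dots,2m\ell\}$. Put $\xi=e^{i\pi/m}$, $W(j)=\xi^jU(j)$ and

$$H=\frac{1-\varepsilon}2(\delta_0+\delta_m)+\varepsilon U,\qquad Q_\zeta=H+\varepsilon\operatorname{Re}(\zeta W),\quad\zeta\in\{1,\xi^2\}.$$

Both $Q_\zeta$ are probability laws with mass $(1-\varepsilon)/2$ at $0$, so they are admissible as laws of $Y_1$.

Since $\xi^m=-1$, we have $\|(\delta_0+\delta_m)*W\|=O(1/\ell)$ as $\ell\to\infty$. Since $\xi\ne1$ and $\xi^2\ne1$, summing geometric series gives $\|U*W\|+\|W*\overline W\|=O(1/\ell)$. All mixed terms in the $m$th power are therefore negligible:

$$Q_\zeta^{*m}=H^{*m}+2(\varepsilon/2)^m\operatorname{Re}(\zeta^mW^{*m})+O(1/\ell).$$

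In both cases $\zeta^m=1$. So for fixed $k$ the two laws of $(Z_1,\dots,Z_k)$ become indistinguishable as $\ell\to\infty$.

For $A=\{N\in\{2m,4m,\dots\}\}$, however, the two values of $\nu(A)$ differ by $\varepsilon(1-\cos(2\pi/m))/2>0$, whatever $\ell$ is. The two-point lower bound completes the proof. $\square$

**Proof of Theorem 3.3.** Suppose that $\|P-P'\|\le c$, and draw the data from $P'$. As $k\to\infty$, $\hat\nu(A)\to\nu'(A)$ in $L^2$ by Theorem 2.1. Theorem 2.3 then gives $|\nu(A)-\nu'(A)|\le C\|P-P'\|$ for every $A$. If $\|P-P'\|>c$, use $\|\nu-\nu'\|\le2\lambda$. This proves the first inequality.

For probability laws $\mu,\mu'$ with $h^2=\int(\sqrt{d\mu}-\sqrt{d\mu'})^2$, we have $h^2\le\|\mu-\mu'\|\le2h$. By coupling, the two laws of the POT data of one block differ in norm by at most $2\|\nu-\nu'\|$. Hence

$$h_{\rm POT}^2\le2\|\nu-\nu'\|\le C\|P-P'\|\le2C\,h_{\rm BM}.$$

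The bound $h_{\rm BM}\le h_{\rm POT}$ holds because the maximum is a function of the POT data.

For sharpness take $d=2$, $0<\varepsilon\le\lambda/3$ and

$$\nu=\frac\lambda3\big(\delta_{(1,0)}+\delta_{(0,1)}\big),\qquad\nu'=\nu+\varepsilon\,\delta_{(1,1)} .$$

An event $(1,1)$ is impossible under $\nu$. Under $\nu'$ it occurs in a given block with probability at least $1-e^{-\varepsilon}$. So $h_{\rm POT}^2\ge c\varepsilon$.

On the other hand, $m\ge2$, so $P$ gives mass at least $c$ to each point of $\{0,1\}^2$. Since $\|P-P'\|\le2\varepsilon$, it follows that $h_{\rm BM}\le C\varepsilon$. $\square$

## Appendix: The univariate variance and computation of the PWM estimator

Let $d=1$, $m=\infty$ and $F(x)=P[0,x]$. The map $\mu\mapsto\mu[0,a]$ is multiplicative, so $R[0,a]=1/F(a)$. For $f=1_{(a,\infty)}$, formula (2.1) gives $\varphi(x)=1-1\{x\le a\}/F(a)$. Two such functions, for $a$ and $a'$, have covariance $1/F(a\vee a')-1$. By linearity and a monotone class argument,

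$$\sigma^2(\nu,f)=\int_{(0,\infty)}f^2\,d(-1/F)\le\frac1{F(0)}-1\le e^\lambda-1 .$$

Equality holds for $f=1_{(0,\infty)}$ and $\nu(S)=\lambda$.

In any dimension, (4.3) can be rewritten as

$$\tilde\nu=\sum_{j=1}^qc_j\binom kj^{-1}\sum_{|I|=j}\ \prod_{i\in I}(\delta_{Z_i}-\delta).$$

Only the $k_+$ blocks with an exceedance contribute. Expanding the products exhibits $\tilde\nu$ as a signed combination of point masses at maxima of observed blocks. The absolute weights add up to at most $\sum_j(2k_+/k)^j/j$, which is bounded when $k_+/k$ stays below a constant less than $1/2$. Sampling $n$ terms in proportion to these weights therefore evaluates $\tilde\nu(f)$ with Monte Carlo variance $O(1/n)$, in every dimension.
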